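\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title[Optimal Comparison for Exit Time Moments]{Optimal Comparison Results for Exit Time Moments under Ricci Curvature and Diameter Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Colladay, Langford, and McDonald bounded the exit time moments of a domain in a closed manifold by those of a cap in the B\'erard--Besson--Gallot sphere. For all values of the dimension, the Ricci lower bound, and the diameter, we determine exactly which spheres, and which rotationally symmetric spaces, can serve in this comparison. We also find the optimal bounds for the first moment, for the generating function of the moments, and for the first Dirichlet eigenvalue, together with the asymptotics of the optimal bound for high moments. In negative curvature the gain over the sharp isoperimetric inequality is exponential in the diameter.
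\end{abstract}

\maketitle

\section{Introduction}

The time that Brownian motion needs to leave a domain is controlled by the geometry of the ambient manifold. The usual way to make this control quantitative is to symmetrize the domain with the help of an isoperimetric inequality. When the data are a Ricci lower bound and a diameter upper bound, that method can lose a great deal, even if the isoperimetric inequality is sharp. In this paper we replace it with an argument that produces the best possible comparison space.

We begin with notation. Fix an integer $d\geq2$, a real number $K$, and $D>0$, with $D\leq\pi/\sqrt K$ if $K>0$. Put $m=d-1$. Let $\cM$ be the class of closed connected $d$-dimensional Riemannian manifolds with $\mathrm{Ric}\geq mK$ and diameter at most $D$. For a closed manifold $M$, let $\mu$ be the volume measure normalized to have mass one. A \emph{domain} is a smoothly bounded open set $\Omega\subset M$, not necessarily connected, with $0<\mu(\Omega)<1$. If $\tau$ is the exit time from $\Omega$ of the Brownian motion generated by $\Delta$, we write
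\[
T_n(\Omega)=\int_\Omega\mathbb E^x[\tau^n]\,dV(x),\qquad t_n(\Omega)=\frac{T_n(\Omega)}{n!\,\Vol(M)}.
\]
The sequence $\{T_n(\Omega)\}$ is the \emph{$L^1$-moment spectrum}, and $T_1(\Omega)$ is the torsional rigidity.

Colladay, Langford, and McDonald \cite[Theorem 1.2]{CLM} proved that, for $M\in\cM$,
\begin{equation}\label{CLM}
\frac{T_n(\Omega)}{\Vol(\Omega)}\leq\frac{T_n(\Omega^*)}{\Vol(\Omega^*)}\qquad(n\geq1).
\end{equation}
Here $\Omega^*$ is a geodesic ball occupying the fraction $\mu(\Omega)$ of the sphere $\mathbb S^d(R_{BBG})$, whose radius $R_{BBG}=R_{BBG}(d,K,D)$ comes from the isoperimetric inequality of B\'erard, Besson, and Gallot \cite{BBG}.

Our bounds are expressed through weighted intervals. Given a positive continuous probability density $h$ on a bounded interval $(a,b)$, set
\[
S(x)=\int_a^xh,\qquad I_h(s)=h(S^{-1}(s)),\qquad \Theta_h(v)=\int_0^v\frac{s^2}{I_h(s)^2}\,ds.
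\]
We call $I_h$ the \emph{profile} of $h$, and $(a,S^{-1}(v))$ its \emph{cap of mass $v$}. A rotationally symmetric metric $dx^2+f(x)^2g_{\mathbb S^m}$ on the $d$-sphere, which we call a \emph{sphere of revolution} $X$, gives a density proportional to $f^m$. We write $I_X$ and $\Theta_X$ for the resulting functions, and $I_{\mathbb S}$ and $\Theta_{\mathbb S}$ when $X$ is the unit sphere.

A \emph{model} is a probability density $h=w^m$ on an interval of length at most $D$, where $w>0$ and $w''+Kw=0$. Up to translation, the models form an explicit two-parameter family. Define
\[
\Theta_*(v)=\sup_{h\text{ a model}}\Theta_h(v)\qquad(0\leq v<1).
\]
We will see that $\Theta_*$ is finite and continuous. Finally, for a continuous nondecreasing function $\Theta$ with $\Theta(0)=0$, put
\[
P_n[\Theta](v)=\int_{(0,v]^n}\frac{d\Theta(s_1)\cdots d\Theta(s_n)}{\max(s_1,s_2)\max(s_2,s_3)\cdots\max(s_{n-1},s_n)},
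\]
so that $P_1[\Theta]=\Theta$. Our main result is the following.

\begin{theorem}\label{Thm:Main}
If $M\in\cM$ and $\Omega\subset M$ is a domain with $\mu(\Omega)=v$, then
\begin{equation}\label{Main}
t_n(\Omega)\leq P_n[\Theta_*](v)\qquad(n\geq1).
\end{equation}
For every $v\in(0,1)$, the supremum of $t_1(\Omega)$ over all such pairs $(M,\Omega)$ equals $\Theta_*(v)$.

Moreover, let $X$ be a sphere of revolution, and let $\Omega^*\subset X$ be the ball of volume fraction $\mu(\Omega)$ about the pole $x=a$. The following are equivalent:
\begin{enumerate}
\item[(i)] \eqref{CLM} holds for all $M\in\cM$, all domains $\Omega\subset M$, and all $n$;
\item[(ii)] \eqref{CLM} holds for all $M\in\cM$, all domains $\Omega\subset M$, and $n=1$;
\item[(iii)] $\Theta_*\leq\Theta_X$ on $(0,1)$.
\end{enumerate}
When they hold, $P_n[\Theta_*](v)\leq t_n(\Omega^*)$ for all $n$ and $v$.
\end{theorem}

Thus \eqref{Main} implies every valid comparison of the form \eqref{CLM}. Specializing to round spheres, we obtain the optimal form of the theorem in \cite{CLM}. Let $s_K$ solve $y''+Ky=0$ with $y(0)=0$ and $y'(0)=1$, and let $c_K=s_K'$.

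\begin{theorem}\label{Thm:Radius}
Inequality \eqref{CLM}, with $\Omega^*\subset\mathbb S^d(R)$, holds for all $M\in\cM$, all domains $\Omega\subset M$, and all $n$ if and only if
\[
R\geq R_*:=\sup_{0<v<1}\left(\frac{\Theta_*(v)}{\Theta_{\mathbb S}(v)}\right)^{1/2}.
\]
Furthermore:
\begin{enumerate}
\item[(a)] If $d=2$, then $R_*=s_K(D/2)$.
\item[(b)] If $K=0$, then $\frac17D\sqrt d\leq R_*\leq8D\sqrt d$.
\item[(c)] If $K=-1$ and $D\geq1$, then $R_*$ is comparable to
\[
\exp\left(\frac{(d-1)D}{\min(d,4)}\right),
\]
with constants depending only on $d$.
\end{enumerate}
\end{theorem}

For comparison, $R_{BBG}=\sqrt{\sin(D/2)}$ when $d=2$ and $K=1$. When $K=0$, we have $R_{BBG}\sim2Dd/\log d$ as $d\to\infty$. When $K=-1$ and $D\geq1$, we have $R_{BBG}\geq c_de^{(d-1)D}$. The radius enters the right side of \eqref{CLM} through the factor $R^{2n}$.

One can also ask for the optimal bound on each moment separately, allowing the extremal space to depend on $n$ and $v$. Let
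\[
U_n(v)=\sup\{t_n(\Omega):M\in\cM,\ \mu(\Omega)=v\},\qquad W_n(v)=\sup_{h\text{ a model}}P_n[\Theta_h](v).
\]
For a model $h$ whose cap of mass $v$ is $(a,\beta)$, and for $z\in\mathbb R$, define
\[
\lambda_1(h,v)=\inf_u\frac{\int_a^\beta u'^2h}{\int_a^\beta u^2h},\qquad Q_h(z,v)=\sup_u\int_a^\beta(2u+zu^2-u'^2)\,h,
\]
where $u$ ranges over nonzero Lipschitz functions with $u(\beta)=0$. Put $\Lambda(v)=\inf_h\lambda_1(h,v)$ and $Q_*(z,v)=\sup_hQ_h(z,v)$.

\begin{theorem}\label{Thm:Gen}
Let $M\in\cM$, let $\Omega\subset M$ be a domain with $\mu(\Omega)=v$, and write $\Lambda=\Lambda(v)$. Then
\begin{equation}\label{Gen}
\lambda_1(\Omega)\geq\Lambda,\qquad \int_\Omega\mathbb E^x\left[\frac{e^{z\tau}-1}{z}\right]d\mu(x)\leq Q_*(z,v)\quad(z<\Lambda),
\end{equation}
and both bounds are optimal for all $v$ and $z$. Moreover, there is a constant $A=A(d,K,D,v)>0$ such that, for all $n\geq1$,
\begin{equation}\label{Chain}
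A\Lambda^{-n}\leq W_n(v)\leq U_n(v)\leq B_n(v):=\frac{\Lambda^{1-n}}{n}\,Q_*\Big(\frac{n-1}{n}\Lambda,v\Big)\leq v\Lambda^{-n},
\end{equation}
and $\Lambda^nB_n(v)\to A$ as $n\to\infty$.
\end{theorem}

So the bound $B_n$ is optimal for $n=1$, optimal within a factor independent of $n$ for all $n$, and asymptotically optimal as $n\to\infty$. We have not been able to decide whether $U_n=W_n$ for each fixed $n\geq2$. In particular, the optimality asserted in Theorem \ref{Thm:Main} for $n\geq2$ is optimality among comparison spaces.

We now describe the earlier work closest to ours. Burchard and Schmuckenschl\"ager \cite{BS} compared exit times in space forms. Cadeddu, Gallot, and Loi \cite{CGL} proved \eqref{CLM} for $n=1$, and \cite{CLM} reached all $n$ by iterating a theorem of Talenti type \cite{T}. Later versions treat $\mathrm{RCD}$ spaces with positive curvature \cite{MV}, noncompact manifolds \cite{CL,GP}, and parabolic equations \cite{CMW}. All of these later results rest on isoperimetric inequalities. The sharp isoperimetric inequality for $\cM$ is due to E.~Milman \cite{Mi}, and our models are the densities that appear in his theorem, allowed here to have any length up to $D$. Combining that theorem with symmetrization already improves \eqref{CLM}, and would give the upper bounds in Theorem \ref{Thm:Radius}(a) and (b). However, it uses a different extremal model at each level set, and no manifold need be extremal at all levels at once. Remark \ref{Rem:Iso} shows that the resulting loss can be exponential in $D$.

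Our proof has two parts. The first, Theorem \ref{Thm:SV}, shows that a bound on the torsional rigidity of all subdomains can replace the isoperimetric inequality in Talenti's argument, provided that one compares concentrations, as in \cite{ALT}, instead of pointwise values. Its test functions come from the method of prescribed level lines of P\'olya and Szeg\H o \cite{PS} and Kohler-Jobin \cite{KJ}. The second part finds the sharp torsion bound from Klartag's needle decomposition \cite{Kl}. The passage from needles to models adapts the extreme point method of Fradelizi and Gu\'edon \cite{FG}, which Calderon \cite{Ca} developed under curvature-dimension-diameter conditions for Poincar\'e and log-Sobolev inequalities. We give the proof of the version we need.

Section 2 collects background on moments, needles, and models. Section 3 contains the two steps just described, the examples that establish sharpness, and the proofs of the three theorems.

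\section{Background}

\subsection{Exit time moments}
Let $G$ be the inverse of the Dirichlet Laplacian $-\Delta$ on a domain $\Omega$, and let $\sigma$ be the spectral measure of the constant function $1$ in $L^2(\Omega,\mu)$. The Poisson hierarchy for the moments (see \cite[Section 2.1]{CLM}) reads $\mathbb E^x[\tau^n]=n!\,G^n1(x)$. Hence
\begin{equation}\label{Spec}
t_n(\Omega)=\int_\Omega G^n1\,d\mu=\int\lambda^{-n}\,d\sigma(\lambda).
\end{equation}
Likewise, for $z<\lambda_1(\Omega)$,
\begin{equation}\label{Var}
\int_\Omega\mathbb E^x\left[\frac{e^{z\tau}-1}{z}\right]d\mu=\int\frac{d\sigma(\lambda)}{\lambda-z}=\sup_{u\in C_c^\infty(\Omega)}\int(2u+zu^2-|\nabla u|^2)\,d\mu.
\end{equation}
At $z=0$ the left side is understood to be $t_1(\Omega)$.

Next let $h$ be a model or the density of a sphere of revolution, and let $(a,\beta)$ be its cap of mass $v$. The function $S/h$ is bounded on the cap. Consider the self-adjoint operator on $L^2((a,\beta),h\,dx)$ obtained by closing the form $\int u'^2h$ on Lipschitz functions with $u(\beta)=0$. Since $\int u^2h=-2\int uu'S$, the Cauchy--Schwarz inequality gives
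\begin{equation}\label{Hardy}
\lambda_1(h,v)\geq\frac14\inf_{0<s\leq v}\frac{I_h(s)^2}{s^2}.
\end{equation}
The inverse of the operator is
\[
G_hf(x)=\int_x^\beta\frac1{h(y)}\int_a^yf(r)h(r)\,dr\,dy.
\]
It is compact, because its Hilbert--Schmidt norm is at most $\int_a^\beta S/h$.

If $f^\circ(s)$ denotes the $h$-average of $f$ over the cap of mass $s$, Fubini's theorem gives
\[
(G_hf)^\circ(s)=\int_0^v\frac{f^\circ(r)}{\max(s,r)}\,d\Theta_h(r).
\]
We iterate this identity and write $\sigma_h$ for the spectral measure of $1$, which has mass $v$. The result is
\begin{equation}\label{OneD}
\int\lambda^{-n}\,d\sigma_h=P_n[\Theta_h](v).
\end{equation}
The spectral theorem also gives $Q_h(z,v)=\int(\lambda-z)^{-1}d\sigma_h$ for $z<\lambda_1(h,v)$, so $Q_*(0,v)=\Theta_*(v)$. On a sphere of revolution $X$, the operator $G$ acts on radial functions as $G_h$. The polar ball $\Omega^*$ of volume fraction $v$ therefore satisfies
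\begin{equation}\label{Ball}
t_n(\Omega^*)=P_n[\Theta_X](v).
\end{equation}

\begin{lemma}\label{Lem:Mono}
Let $\Theta$ be continuous and nondecreasing on $[0,v]$, with $\Theta(0)=0$. If a measure $\vartheta$ on $(0,v]$ satisfies $\vartheta((0,s])\leq\Theta(s)$ for all $s$, then $\int k\,d\vartheta\leq\int k\,d\Theta$ for every nonincreasing $k\geq0$. Consequently, $P_n[\Theta](v)$ is nondecreasing in the function $\Theta$.
\end{lemma}

\begin{proof}
Each set $\{k>y\}$ is an initial interval, so its $\vartheta$-measure is at most its $d\Theta$-measure. Integrate in $y$. The integrand defining $P_n$ is nonincreasing in each variable, so the last claim follows by replacing one measure at a time.
\end{proof}

\subsection{Ricci bounds, needles, and models}
We use the following case of Klartag's localization theorem \cite[Definition 1.1 and Theorem 1.2]{Kl}.

\begin{theorem}[Klartag]\label{Thm:Kl}
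Let $M\in\cM$ and let $f\in L^1(\mu)$ have mean zero. There are a measure space $(\mathcal Q,\nu)$ and measures $\mu_q$ on $M$ such that $\mu(E)=\int\mu_q(E)\,d\nu(q)$ for every measurable set $E$, and such that the following hold for almost every $q$.
\begin{enumerate}
\item[(i)] $\int f\,d\mu_q=0$.
\item[(ii)] Either $\mu_q$ is supported at a point, or it is the image of a measure $y^m\,dx$ under a unit speed minimizing geodesic $\gamma:J\to M$. In the second case $J$ is an open interval, and $y$ is smooth and positive with $y''+Ky\leq0$.
\end{enumerate}
\end{theorem}

We also need a lower bound for the profiles of the models. It is a crude form of the estimates in \cite{BBG,Mi}. From now on, $c_d$ and $C_d$ denote positive constants depending only on $d$.

\begin{lemma}\label{Lem:Prof}
Suppose $K\geq-1$, and put $E=e^{mD}$ and $\tilde s=\min(s,1-s)$. Every model satisfies
\[
I_h(s)\geq c_d\min\big\{(\tilde s/E)^{1/2},\,(\tilde s^m/E)^{1/d}\big\}.
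\]
\end{lemma}

\begin{proof}
Let $x=S^{-1}(s)$, $I=h(x)$, and $\kappa=w'(x)/w(x)$. After a reflection, we may assume $\kappa\geq0$. Let $\ell_-$ and $\ell_+$ be the distances from $x$ to the left and right endpoints. Since $w''\leq w$,
\[
0\leq w(x\pm t)\leq w(x)(\cosh t\pm\kappa\sinh t)\qquad(0\leq t<\ell_\pm).
\]
Thus $s\leq Ie^{m\ell_-}$ and $1-s\leq I(1+\kappa)^me^{m\ell_+}$. If $\kappa\leq2$, we obtain $s(1-s)\leq3^mI^2E$. If $\kappa>2$, then $\tanh\ell_-\leq1/\kappa$, so $\ell_-\leq2/\kappa$. In this case $w\leq w(x)$ to the left of $x$, so $s\leq2I/\kappa$ and $s^m(1-s)\leq3^mI^dE$.
\end{proof}

After rescaling, the lemma shows for every $K$ that all models satisfy $I_h(s)\geq c\,\tilde s^{1-1/d}$, where $c=c(d,K,D)>0$. It follows that $\Theta_*$ is finite, nondecreasing, and locally Lipschitz on $[0,1)$, with $\Theta_*(0)=0$. Since $I_{\mathbb S}(s)$ is comparable to $\tilde s^{1-1/d}$, we also have $R_*<\infty$. Finally, \eqref{Hardy} shows that $\Lambda(v)>0$ and that $\Lambda(v)\to\infty$ as $v\to0$.

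\section{Main Results}

We start with a comparison principle that involves no curvature assumption. For a bounded function $f\geq0$ on $\Omega$, let $f^\#$ be its decreasing rearrangement with respect to $\mu$, and set
\[
\bar f(s)=\frac1s\int_0^sf^\#=\frac1s\int_0^\infty\min\big(\mu\{f>t\},s\big)\,dt.
\]
The function $\bar f$ is nonincreasing, and $\int_Ff\,d\mu\leq\mu(F)\bar f(\mu(F))$ for every set $F\subset\Omega$ of positive measure.

\begin{theorem}\label{Thm:SV}
Let $\Omega$ be a domain in a closed connected manifold, with $\mu(\Omega)=v$. Let $\Theta$ be continuous and nondecreasing on $[0,v]$ with $\Theta(0)=0$, and suppose that $t_1(\Omega')\leq\Theta(\mu(\Omega'))$ for every domain $\Omega'\subset\Omega$. If $f\geq0$ is smooth on $\overline\Omega$ and $u=Gf$, then
\begin{equation}\label{Conc}
\bar u(s)\leq\int_0^v\frac{\bar f(r)}{\max(s,r)}\,d\Theta(r)\qquad(0<s\leq v).
\end{equation}
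Consequently, $t_n(\Omega)\leq P_n[\Theta](v)$ for all $n\geq1$.
\end{theorem}

\begin{proof}
We first observe that every Lipschitz function $\varphi\geq0$ vanishing outside $\Omega$ satisfies
\begin{equation}\label{Test}
\int(2\varphi-|\nabla\varphi|^2)\,d\mu\leq\Theta(\mu\{\varphi>0\}).
\end{equation}
Indeed, the support of $(\varphi-\varepsilon)_+$ lies in a domain contained in $\{\varphi>0\}$. Apply \eqref{Var} with $z=0$ on that domain, and let $\varepsilon\to0$.

We may assume $f\not\equiv0$, so that $\bar f\geq\bar f(v)>0$. Let $L=\max u$ and $\omega(t)=\mu\{u>t\}$. Fix $t_0\in[0,L)$, and define
\[
\psi(t)=\frac{1_{(t_0,L)}(t)}{\bar f(\omega(t))},\qquad\varphi=\int_0^u\psi(t)\,dt.
\]
Then $\varphi$ is Lipschitz, $\{\varphi>0\}=\{u>t_0\}$, and $\int\varphi\,d\mu=\int\psi\omega\,dt$. Testing the equation $-\Delta u=f$ against $\int_0^u\psi^2$ gives
\[
\int|\nabla\varphi|^2\,d\mu=\int_{t_0}^L\psi(t)^2\int_{\{u>t\}}f\,d\mu\,dt\leq\int_{t_0}^L\psi^2\,\omega\,\bar f(\omega)\,dt=\int_{t_0}^L\psi\omega\,dt.
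\]
Therefore \eqref{Test} yields
\begin{equation}\label{Level}
\int_{t_0}^L\frac{\omega(t)}{\bar f(\omega(t))}\,dt\leq\Theta(\omega(t_0)).
\end{equation}

Let $\vartheta$ be the image of the measure $\omega(t)\,dt/\bar f(\omega(t))$ under the map $\omega:[0,L)\to(0,v]$. Since $\omega$ is nonincreasing and right continuous, the set $\{\omega\leq r\}$ is either empty or of the form $[t_0,L)$. Hence \eqref{Level} gives $\vartheta((0,r])\leq\Theta(r)$ for every $r$. On the other hand,
\[
\bar u(s)=\frac1s\int_0^L\min(\omega(t),s)\,dt=\int\frac{\bar f(r)}{\max(s,r)}\,d\vartheta(r).
\]
The last integrand is nonincreasing in $r$, so \eqref{Conc} follows from Lemma \ref{Lem:Mono}.

Finally, apply \eqref{Conc} successively to $f=1,G1,\ldots,G^{n-1}1$, and use $t_n(\Omega)=v\,\overline{G^n1}(v)$.
\end{proof}

We turn to the sharp bound for the first moment. The next lemma reduces a needle to a model.

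\begin{lemma}\label{Lem:1D}
Let $y$ be smooth and positive on an interval $(\alpha,\delta)$ of length at most $D$, with $y''+Ky\leq0$ and with $h=y^m$ integrable. Let $v\in(0,1)$ and $\beta\in(\alpha,\delta)$ satisfy $\int_\alpha^\beta h\leq v\int_\alpha^\delta h$. Then every Lipschitz function $u$ with $u(\beta)=0$ satisfies, for all $z\in\mathbb R$,
\[
\int_\alpha^\beta(2u+zu^2-u'^2)\,h\leq\frac{Q_*(z,v)}{v}\int_\alpha^\beta h.
\]
\end{lemma}

\begin{proof}
Suppose that the inequality fails. It still fails if $Q_*(z,v)/v$ is replaced by a slightly larger constant $c>0$, and if $\alpha$ is increased slightly. The hypothesis on the masses is now strict, so we can decrease $\delta$ until it becomes an equality. The new interval has length less than $D$, and in particular less than $\pi/\sqrt K$ if $K>0$. On it, put
\[
f=1_{(\alpha,\beta)}-v,\qquad g=(2u+zu^2-u'^2-c)1_{(\alpha,\beta)}.
\]
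After normalizing $h$ to have mass one, we have $\int fh=0$ and $\eta:=\int gh>0$. Since $u(\beta)=0$ and $c>0$, there is a point $\beta_0\in(\alpha,\beta)$ such that $g\leq0$ on $[\beta_0,\delta]$.

Choose a solution $w_0$ of $w''+Kw=0$ that is positive on $[\alpha,\delta]$, and introduce the coordinate $\xi=\int dx/w_0^2$. If $y=w_0Y(\xi)$, then $y''+Ky=w_0^{-3}Y''(\xi)$. Let $\mathcal C$ be the set of probability densities
\[
p=(w_0Y(\xi))^m1_J\quad\text{with}\quad\int fp=0,\quad\int gp\geq\eta,
\]
where $J$ is an open subinterval of $(\alpha,\delta)$ and $Y$ is positive and concave on $\xi(J)$. Then $h\in\mathcal C$.

The two integral conditions force $J\supset[\beta_0,\beta]$. The supremum of a positive concave function is at most twice its average, so the functions $Y$ are uniformly bounded. Every sequence in $\mathcal C$ therefore has a subsequence along which the endpoints of $J$ converge, and $Y$ converges locally uniformly inside the limiting interval. By bounded convergence, $\mathcal C$ is compact in $L^2$. Among the maximizers of $\int gp$ in $\mathcal C$, choose one with the largest $L^2$-norm, and denote it by $p$.

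We claim that the corresponding function $Y$ is affine. Fix $x_0\in J$, let $\xi_0=\xi(x_0)$, and for $\theta\in\mathbb R$ put
\[
Z=\big(\tfrac12Y(\xi_0)+\theta(\xi-\xi_0)\big)_+,\qquad Y_1=\min(Y,Z),\qquad Y_2=(Y^m-Z^m)_+^{1/m}.
\]
Each $Y_i$ is positive on an interval containing $\xi_0$, vanishes elsewhere, and is concave on that interval. For $Y_2$ this holds because $Z$ is convex, while $(r^m-t^m)^{1/m}$ is concave on $\{r\geq t\geq0\}$, increasing in $r$, and decreasing in $t$. The functions $p_i=(w_0Y_i)^m1_J$ satisfy $p_1+p_2=p$.

As $\theta\to-\infty$, the integral $\int fp_1$ tends to $\int_\alpha^{x_0}fp$. This number is positive, because $f$ changes sign once, from positive to negative, and $\int fp=0$. As $\theta\to+\infty$, the integral tends to the opposite number. We can thus choose $\theta$ with $\int fp_1=\int fp_2=0$.

Now $p$ is a proper convex combination of the normalized densities $p_i/\int p_i$. Neither can give a larger value of $\int g\,(\cdot)$ than $p$ does, so both are maximizers in $\mathcal C$. By strict convexity of the $L^2$-norm, both equal $p$. Hence $Y$ is a multiple of $Y_1$, which is affine near $\xi_0$. Since $x_0$ was arbitrary, the claim follows.

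It follows that $p$ is a model on $J=(a,b)$. The condition $\int fp=0$ says that $(a,\beta)$ is its cap of mass $v$. The condition $\int gp>0$ then gives $Q_p(z,v)>cv>Q_*(z,v)$, a contradiction.
\end{proof}

\begin{proposition}\label{Prop:Loc}
Let $M\in\cM$, and let $\Omega\subset M$ be a domain with $\mu(\Omega)=v$. For all $u\in C_c^\infty(\Omega)$ and $z\in\mathbb R$,
\[
\int(2u+zu^2-|\nabla u|^2)\,d\mu\leq Q_*(z,v).
\]
In particular, $t_1(\Omega)\leq\Theta_*(v)$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{Thm:Kl} to $f=1_\Omega-v$. Since $f$ never vanishes, almost every $\mu_q$ that is supported at a point is zero. Consider one of the remaining needles, with geodesic $\gamma$, interval $J=(a,b)$, and integrable density $h=y^m$. Write $u$ also for $u\circ\gamma$, and put
\[
O=\gamma^{-1}(\Omega),\qquad F(x)=\int_a^x(1_O-v)\,h.
\]
Then $F(a)=F(b)=0$, and $F$ is strictly increasing on each component of $O$. If $F$ has a zero inside a component, split the component there. Up to a countable set, this divides $O$ into intervals $(\alpha,\beta)$ on each of which $F$ has a strict sign.

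Suppose $F>0$ on $(\alpha,\beta)$. Then $F(\beta)>0$, so $\beta<b$ and $\beta$ is not a splitting point. Thus $\beta\notin O$ and $u(\beta)=0$. Also $F(b)-F(\alpha)\leq0$, which gives
\[
\int_\alpha^\beta h\leq\int_\alpha^b1_O\,h\leq v\int_\alpha^bh.
\]
So Lemma \ref{Lem:1D} applies with $\delta=b$. If $F<0$ on $(\alpha,\beta)$, the same argument applies after reversing the direction of $\gamma$.

Both $u$ and $u'$ vanish outside $O$, and $|u'|\leq|\nabla u|$. Summing over the intervals, we find
\[
\int(2u+zu^2-|\nabla u|^2)\,d\mu_q\leq\frac{Q_*(z,v)}v\,\mu_q(\Omega).
\]
Integration in $q$ gives the first assertion. The second is the case $z=0$, by \eqref{Var}.
\end{proof}

To prove sharpness, we approximate each model by closed manifolds. Thin warped products were used for the same purpose in \cite{Mi}.

\begin{proposition}\label{Prop:Real}
For every model $h$ on $(a,b)$ there are spheres of revolution $X_j\in\cM$ whose densities, defined on subintervals of $(a,b)$, converge to $h$ locally uniformly on $(a,b)$ and in $L^1$. In particular, $I_{X_j}\to I_h$ pointwise on $(0,1)$.
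\end{proposition}

\begin{proof}
By shortening the interval slightly and taking a diagonal sequence, we may assume that the interval is $(0,\ell)$ with $\ell<D$, and that $w>0$ on $[0,\ell]$. For small $\varepsilon>0$, let
\[
\phi(x)=\min\{s_K(x),\,\varepsilon w(x),\,s_K(\ell-x)\}\qquad(0\leq x\leq\ell).
\]
The ratio $s_K(x)/w(x)$ is increasing and $s_K(\ell-x)/w(x)$ is decreasing. Hence $\phi$ has exactly two corners, which tend to $0$ and $\ell$ as $\varepsilon\to0$. Extend $\phi$ slightly past the endpoints by $s_K(x)$ and $s_K(\ell-x)$. Then $\phi''+K\phi\leq0$ as a distribution.

Let $f=\rho*\phi$, where $\rho\geq0$ is smooth and even, has sufficiently small support, and satisfies $\int\rho\,c_K=1$. This convolution fixes all solutions of $y''+Ky=0$. So $f=\phi$ away from the corners, $f''+Kf\leq0$, and $0<f\leq2\varepsilon\max w$ on $(0,\ell)$. The metric $dx^2+f^2g_{\mathbb S^m}$ closes up smoothly at both poles. Its diameter is at most $\ell$, since any two points can be joined through one of the poles by a path of length at most $\ell$.

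The eigenvalues of its Ricci tensor are
\[
-m\frac{f''}f\qquad\text{and}\qquad-\frac{f''}f+(m-1)\frac{1-f'^2}{f^2}.
\]
Both are at least $mK$ provided that $e:=f'^2+Kf^2\leq1$. Now $e=1$ at the endpoints, and $e=Kf^2\leq1$ at the zeros of $f'$ when $\varepsilon$ is small. Moreover, $e'=2f'(f''+Kf)$. Thus $e$ is nonincreasing on each component of $\{f'>0\}$ and nondecreasing on each component of $\{f'<0\}$. It follows that $e\leq1$ everywhere.

Finally, $f/\varepsilon$ is bounded and converges to $w$ locally uniformly. This gives the convergence of the densities.
\end{proof}

By \eqref{Ball} and Fatou's lemma, the polar balls $\Omega_j\subset X_j$ of volume fraction $v$ satisfy $\liminf t_n(\Omega_j)\geq P_n[\Theta_h](v)$. Hence
\begin{equation}\label{Lower}
W_n(v)\leq U_n(v)\qquad(n\geq1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
By Proposition \ref{Prop:Loc}, the hypothesis of Theorem \ref{Thm:SV} holds with $\Theta=\Theta_*$. This proves \eqref{Main}. Since $W_1=\Theta_*$, inequality \eqref{Lower} shows that $U_1=\Theta_*$.

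The domains $\Omega$ and $\Omega^*$ have the same volume fraction, so \eqref{CLM} is equivalent to $t_n(\Omega)\leq t_n(\Omega^*)$. Clearly (i) implies (ii). By \eqref{Ball} and the identity $U_1=\Theta_*$, (ii) implies (iii). If (iii) holds, then Lemma \ref{Lem:Mono} gives
\[
t_n(\Omega)\leq P_n[\Theta_*](v)\leq P_n[\Theta_X](v)=t_n(\Omega^*),
\]
which proves (i) and the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Radius}]
The sphere of radius $R$ has profile $I_{\mathbb S}/R$, so $\Theta_{\mathbb S^d(R)}=R^2\Theta_{\mathbb S}$. The first assertion therefore follows from Theorem \ref{Thm:Main}. Below we write $V_d=\int_0^\pi\sin^m$, so that $I_{\mathbb S}(1/2)=1/V_d$.

\smallskip
(a) Let $h=w$ be a model of length $\ell$, with endpoint values $p$ and $q$. The condition $\int w=1$ gives $p+q=c_K(\ell/2)/s_K(\ell/2)$. As a function of $s$, the square $I_h^2$ has second derivative $2w''/w=-2K$. Using Cauchy--Schwarz and $c_K^2+Ks_K^2=1$, we obtain
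\begin{align*}
I_h(s)^2&=(1-s)p^2+sq^2+Ks(1-s)\\
&\geq s(1-s)\big((p+q)^2+K\big)=\frac{s(1-s)}{s_K(\ell/2)^2}.
\end{align*}
Since $I_{\mathbb S}(s)^2=s(1-s)$, this shows that $R_*\leq s_K(D/2)$. For the model with $\ell=D$ and $p=0$, we have $I_h(s)^2\sim s/s_K(D/2)^2$ as $s\to0$. Letting $v\to0$ gives the reverse inequality.

\smallskip
(b) By scaling we take $D=1$. The uniform density has $\Theta_h(1/2)=1/24$. Concavity of $I_{\mathbb S}$ gives $I_{\mathbb S}(s)\geq2s/V_d$ for $s\leq1/2$, so $\Theta_{\mathbb S}(1/2)\leq V_d^2/8$. As $V_d^2\leq2\pi/m\leq4\pi/d$, we get $R_*^2\geq d/(12\pi)$. This proves the lower bound.

For the upper bound we show that $I_{\mathbb S}\leq8\sqrt d\,I_h$ for every model. Models with $K=0$ are monotone, so it suffices to treat nondecreasing $w$ and $s\leq1/2$. Put $y=I_h(s)/s\geq1$, and let $\kappa=w'/w$ at the point $S^{-1}(s)$. Integrating $h$ to the left of this point gives $\kappa\leq y/d$. Integrating to the right gives $1/2\leq sy(1+\kappa)^m$. By the inequality of arithmetic and geometric means,
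\[
\frac1{2s}\leq y\Big(1+\frac yd\Big)^m\leq\Big(1+\frac{2y}d\Big)^d.
\]
Let $r\leq\pi/2$ be the radius of the spherical cap of volume fraction $s$. The substitution $\sin\theta=t\sin r$ gives
\[
\frac s{I_{\mathbb S}(s)}=\frac{\int_0^r\sin^m\theta\,d\theta}{\sin^mr}=\int_0^1\frac{t^m\,dt}{\sqrt{\cot^2r+1-t^2}},
\]
and it also shows that $2s\leq\sin^dr$. Hence $\cot^2r\leq(1+2y/d)^2-1\leq6y^2/d$. Restricting the last integral to $t\geq1-1/d$, where $t^m\geq1/e$ and $1-t^2\leq2y^2/d$, we conclude that $I_{\mathbb S}(s)/s\leq e\sqrt{8d}\,y\leq8\sqrt d\,y$.

\smallskip
(c) Put $E=e^{mD}$. For the model with $w$ proportional to $\sinh$ on $(0,D)$,
\[
\lim_{v\to0}\frac{\Theta_h(v)}{\Theta_{\mathbb S}(v)}=\left(\frac1{V_d}\int_0^D\sinh^m\right)^{2/d}\geq c_dE^{2/d}.
\]
For the model with $w$ proportional to $\cosh$ on $(-D/2,D/2)$, we have $S\geq c_d$ and $h\leq C_dE^{-1/2}$ on $[-1/4,0]$. Therefore
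\begin{equation}\label{Neck}
\Theta_h(1/2)=\int_{-D/2}^0\frac{S^2}h\,dx\geq c_dE^{1/2}.
\end{equation}
These two examples give the lower bound for $R_*$.

For the upper bound, let $h=w^m$ be any model. Since $w$ is convex, a nonempty sublevel set $\{h\leq y\}$ is an interval, say with endpoints $x_0<x_1$. Solving $w''=w$ in terms of the endpoint values gives
\[
w(x)\leq y^{1/m}\big(e^{-(x-x_0)}+e^{-(x_1-x)}\big)
\]
on this interval, so $\int_{x_0}^{x_1}h\leq2y$. In other words, the set $\{s:I_h(s)\leq y\}$ has length at most $2y$. For any interval $B\subset(0,1)$ it follows that
\begin{equation}\label{Dist}
\int_B\frac{ds}{I_h^2}=\int_0^\infty\big|\{s\in B:I_h(s)\leq y\}\big|\,\frac{2\,dy}{y^3}\leq\frac4{\inf_BI_h}.
\end{equation}

Divide $(0,1)$ into the blocks $[r/2,r]$ and $[1-r,1-r/2]$, where $r=2^{-j}$ and $j\geq1$. On such a block $B$, use Lemma \ref{Lem:Prof} directly if $rE\leq1$, and use it together with \eqref{Dist} if $rE>1$. This gives
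\begin{equation}\label{Block}
\int_B\frac{ds}{I_h^2}\leq C_d
\begin{cases}
E^{2/d}r^{2/d-1}&\text{if }rE\leq1,\\
E^{1/2}r^{-1/2}&\text{if }rE>1.
\end{cases}
\end{equation}
In both cases the right side is at most $C_dE^{2/\min(d,4)}r^{2/d-1}$, while $\int_BI_{\mathbb S}^{-2}$ is comparable to $r^{2/d-1}$. The weight $s^2$ varies by at most a factor of $4$ on each block. Summing over the blocks that meet $(0,v)$, we find
\[
\Theta_h(v)\leq C_dE^{2/\min(d,4)}\,\Theta_{\mathbb S}(v'),
\]
where $v'$ is the right endpoint of the last such block. Adjacent blocks contribute comparable amounts to $\Theta_{\mathbb S}$, so $\Theta_{\mathbb S}(v')\leq C_d\Theta_{\mathbb S}(v)$. This completes the proof.
\end{proof}

\begin{remark}\label{Rem:Iso}
\upshape
Let $K=-1$, $D\geq1$, and $E=e^{mD}$. Suppose that an inequality $\operatorname{Surf}(\partial\Omega)/\Vol(M)\geq\mathcal I(\mu(\Omega))$ holds throughout $\cM$; the best such $\mathcal I$ is described in \cite{Mi}. Symmetrization then bounds $t_1(\Omega)$ by $\int_0^vs^2\mathcal I(s)^{-2}ds$.

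For each $s\in(0,1/2]$, shorten the $\cosh$ model on the left until the mass to the left of $x=0$ equals $s$. Proposition \ref{Prop:Real} then gives $\mathcal I(s)\leq C_dE^{-1/2}$. So at $v=1/2$ the symmetrization bound is at least $c_dE$. In contrast, \eqref{Neck} and \eqref{Block} show that the true supremum $\Theta_*(1/2)$ is comparable to $E^{1/2}$. Similarly, any sphere obtained from an isoperimetric inequality has radius at least $c_dE^{1/2}$, which is exponentially larger than $R_*$ when $d\geq3$.
\end{remark}

We finish with the generating function and the high moments.

\begin{proof}[Proof of Theorem \ref{Thm:Gen}]
For $z<\Lambda$, every model satisfies $Q_h(z,v)\leq v/(\Lambda-z)$. Hence
\begin{equation}\label{Qbound}
Q_*(z,v)\leq\frac v{\Lambda-z}.
\end{equation}
Applying Proposition \ref{Prop:Loc} to large multiples of $u$ shows that $\int|\nabla u|^2\,d\mu\geq z\int u^2\,d\mu$. Thus $\lambda_1(\Omega)\geq\Lambda$. The second inequality in \eqref{Gen} now follows from \eqref{Var} and the same proposition.

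In the definitions of $\lambda_1(h,v)$ and $Q_h(z,v)$, it is enough to use functions that vanish near $\beta$. For large $j$, such a function defines a radial test function on the polar ball $\Omega_j\subset X_j$ of volume fraction $v$, with $X_j$ as in Proposition \ref{Prop:Real}. The relevant integrals converge because the densities converge in $L^1$. Both bounds in \eqref{Gen} are therefore optimal.

Next, define
\[
A=\lim_{\varepsilon\downarrow0}\ \sup_{h\text{ a model}}\sigma_h([\Lambda,\Lambda+\varepsilon]).
\]
By \eqref{OneD}, $W_n(v)\geq A(\Lambda+\varepsilon)^{-n}$ for every $\varepsilon>0$. This gives the first inequality in \eqref{Chain}, and the second is \eqref{Lower}.

Let $z_n=(1-1/n)\Lambda$. The function $\lambda^{-n}(\lambda-z_n)$ is nonincreasing for $\lambda\geq\Lambda$, so on that range
\[
\lambda^{-n}\leq\frac{\Lambda^{1-n}}n\cdot\frac1{\lambda-z_n}.
\]
Integrating against $\sigma$ and using \eqref{Spec}, \eqref{Var}, and \eqref{Gen}, we obtain $U_n(v)\leq B_n(v)$. The last inequality in \eqref{Chain} is \eqref{Qbound}. For every model and every $\varepsilon>0$,
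\[
\frac\Lambda n\,Q_h(z_n,v)\leq\sigma_h([\Lambda,\Lambda+\varepsilon])+\frac{\Lambda v}{n\varepsilon}.
\]
Take the supremum over $h$, let $n\to\infty$, and then let $\varepsilon\to0$. This shows that $\limsup\Lambda^nB_n(v)\leq A$, and hence $\Lambda^nB_n(v)\to A$.

It remains to check that $A>0$. Choose $v_0\in(0,v)$ with $\Lambda(v_0)>2(\Lambda+1)$. Let $h$ be a model with $\lambda:=\lambda_1(h,v)\leq\Lambda+1$, and let $\phi\geq0$ be a first eigenfunction with $\int\phi^2h=1$. Since $\phi=\lambda G_h\phi$, the function $\phi$ is nonincreasing. Put $N=\int\phi h$ and $t=1/(4N)$. Then $\{\phi>t\}$ is a cap of mass at most $4N^2$, and
\[
\int(\phi-t)_+^2\,h\geq1-2tN=\frac12.
\]
If $4N^2\leq v_0$, the test function $(\phi-t)_+$ would give $\Lambda(v_0)\leq2\lambda$, contrary to the choice of $v_0$. Therefore $\sigma_h(\{\lambda\})\geq N^2>v_0/4$. Since $\lambda$ can be taken arbitrarily close to $\Lambda$, we conclude that $A\geq v_0/4$.
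\end{proof}

\end{document}
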